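\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\triangle}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\one}{\mathbf{1}}

\title{Wick inequalities and log-concavity for orthogonal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the theory of Lorentzian polynomials does not extend from matroids to orthogonal matroids with its closure properties intact. There is a quartic in eight variables, Lorentzian together with its dual, from which the basic operations of type~D approximate every even multiaffine polynomial with nonnegative coefficients. Approximate counting for matroid parity with these weights is NP-hard. In the positive direction, we answer a log-concavity question of Ding and Kim for two classes of orthogonal matroids. One of them covers all ribbon graphs that have a partial dual of Euler genus at most three.
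\end{abstract}

\section{Introduction}

The squared absolute values of the Pl\"ucker coordinates of a complex subspace are the coefficients of a stable polynomial. \emph{Lorentzian polynomials} \cite{BH,ALOV} enlarge the class of homogeneous stable polynomials so that it contains every matroid. They retain two features: they are closed under the natural gluing operation, and they satisfy the three-term Pl\"ucker relations as triangle inequalities. The second feature ties them to matroids over triangular hyperfields \cite{BHKL}. The theory yields Stanley's inequality \cite{Stanley} for all matroids, and it underlies the recent algorithms for counting common bases \cite{OAI2,CL}.

For \emph{orthogonal matroids}, or even $\Delta$-matroids, the algebraic side of this picture is in place. Jin and Kim \cite{JK} defined them over tracts by the Wick relations. Ding and Kim \cite{DK1} gave an equivalent definition by restricted Grassmann--Pl\"ucker functions, whose values on transversals are the squares of the Wick coordinates. Over $\mathbb{C}$, the absolute values of these squares are the coefficients of a Hurwitz stable polynomial. Ding and Kim \cite{DK2} used stability to extend Stanley's inequality to regular orthogonal matroids, and they asked whether log-concavity holds for all orthogonal matroids.

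This leads to the problem of finding Lorentzian polynomials of type~D. We prove that the expected solution does not exist, and we locate the point where the type~A theory stops working.

\subsection{Main results}

A \emph{weight function} on a finite set $E$ is a map $f\colon 2^E\to\mathbb{R}_{\ge0}$, identified with the polynomial $\sum_X f(X)z^X$. It is \emph{even} if the sizes of the sets in its support have the same parity. The \emph{twist} of $f$ by $R\subseteq E$ is $X\mapsto f(X\sd R)$, and the twist by $E$ is the \emph{dual} $f^*$. The \emph{gluing} of $f$ at distinct $a,b\in E$ is the function $X\mapsto f(X+a)+f(X+b)$ on $E\setminus\{a,b\}$. We call a homogeneous $f$ \emph{doubly Lorentzian} if $f$ and $f^*$ are both Lorentzian.

Doubly Lorentzian functions are closed under products and gluing. Passing from type~A to type~D adds one operation, twisting. We call a class of even weight functions \emph{D-closed} if it contains all linear forms with nonnegative coefficients and is closed under relabeling, products on disjoint ground sets, gluing, twisting, and limits. The even Hurwitz stable weight functions, together with zero, form such a class.

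\begin{thm}\label{thm:main}
There is a doubly Lorentzian quartic $F$ in eight variables such that every D-closed class containing $F$ contains all even weight functions. One can take $F$ arbitrarily close to a stable polynomial, or take all its nonzero coefficients in $\{1,4,6,7\}$.
\end{thm}

Thus a D-closed class that extends the doubly Lorentzian functions satisfies no Wick inequality over any triangular hyperfield and no log-concavity inequality. Its supports need not be orthogonal matroids either.

The same quartic gives a hardness result. If the ground set of $f$ is partitioned into pairs, the \emph{parity sum} of $f$ is the sum of $f(X)$ over all unions $X$ of pairs.

\begin{thm}\label{thm:hard}
Let $F$ be the quartic with coefficients in $\{1,4,6,7\}$. Unless $\mathrm{RP}=\mathrm{NP}$, there is no fully polynomial randomized approximation scheme for the parity sums of products of copies of $F$ and of the linear form $z_1+z_2$.
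\end{thm}

The underlying matroids here are direct sums of uniform matroids. With all weights equal to one, the problem becomes counting subgraphs with prescribed degrees, which has such a scheme \cite{OAI1}.

We next turn to the question of Ding and Kim \cite[Question~5.11]{DK2}. Regard the bases of an orthogonal matroid as subsets of $E$, and let $b_m$ be the number of bases of size $m$. The \emph{width} is the largest difference between the sizes of two bases. We call an orthogonal matroid \emph{dominating} if every subset of $E$ is within Hamming distance two of a basis. This is an analogue of being paving.

\begin{thm}\label{thm:logconcave}
Let $M$ be an orthogonal matroid. Then $b_m^2\ge b_{m-2}b_{m+2}$ for all $m$ in each of the following cases:
\begin{enumerate}
\item Some twist of $M$ has width at most two.
\item $M$ is dominating.
\end{enumerate}
\end{thm}

Neither case assumes representability or stability. The first contains all twists of matroids. The second contains doubly exponentially many orthogonal matroids, by the construction in \cite{FMN}.

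\begin{cor}\label{cor:ribbon}
Let $G$ be a ribbon graph, orientable or not, that has a partial dual of Euler genus at most three. Then the numbers of quasi-trees of $G$ of size $2i-1$ or $2i$ form a log-concave sequence.
\end{cor}

We do not settle the question of Ding and Kim in general. Theorem~\ref{thm:main} also leaves open whether some nontrivial D-closed class contains all orthogonal matroids while omitting $F$; see \S\ref{sec:open}.

\subsection{Connections with other works}

Ding and Kim \cite{DK2} proved ultra-log-concavity for regular orthogonal matroids and for pseudo-orientable ribbon graphs, and showed that it fails in general. Our argument for width two applies the method of Br\"and\'en and Huh \cite{BH} to a matroid and to its dual. Duals of Lorentzian polynomials were studied in \cite{RSW}.

It is known that a Lorentzian polynomial can violate the reverse Khovanskii--Teissier inequality \cite{Huh}. Our quartic violates it as well (Remark~\ref{rmk:rkt}). What matters here is that the violation occurs for a multiaffine, doubly Lorentzian polynomial, where it becomes the failure of a Wick inequality.

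For Theorem~\ref{thm:hard} we reduce from the eight-vertex model, whose hardness is due to Cai, Liu, Lu, and Yu \cite{CLLY}. The amplification in \S\ref{sec:amplify} is in the spirit of their gadget constructions. In \S\ref{sec:local} we use a criterion of Suzuki and Fisher \cite{SF}.

\subsection{Organization of the paper}

Section~\ref{sec:review} collects the facts we need about Lorentzian polynomials and orthogonal matroids. Section~\ref{sec:quartic} constructs the quartic and proves Theorems~\ref{thm:main} and~\ref{thm:hard}. Section~\ref{sec:lc} proves Theorem~\ref{thm:logconcave} and its corollary. Section~\ref{sec:misc} gives a second obstruction, to any local definition, and states an open problem.

\section{Lorentzian polynomials and orthogonal matroids}\label{sec:review}

\subsection{Lorentzian polynomials}

We use the following results of \cite{BH}.
\begin{enumerate}[label=(L\arabic*)]
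\item\label{L1} A nonzero homogeneous weight function $f$ of degree $r\ge2$ is Lorentzian if and only if its support is the set of bases of a matroid and, for every $(r-2)$-set $S$, the matrix $H_S=(f(S+i+j))_{i,j\notin S}$ with zero diagonal has at most one positive eigenvalue.
\item\label{L2} Lorentzian polynomials are closed under products, derivatives in nonnegative directions, and nonnegative linear substitutions. The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.
\item\label{L3} For a matroid $N$ of rank $r$ and $0<t\le1$, the function $X\mapsto t^{\,r-\mathrm{rk}_N(X)}$ on the $r$-subsets is Lorentzian.
\end{enumerate}
The dual of the function in \ref{L3} is the same function for $N^*$, so it is doubly Lorentzian. Gluing applies $\partial_a+\partial_b$ and then sets $z_a=z_b=0$. It commutes with duality, and hence it preserves doubly Lorentzian functions. The same holds for taking minors.

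\begin{lem}\label{lem:null}
Let $H$ be a real symmetric matrix with at most one positive eigenvalue. If $e^THe=0$ and $He\neq0$, then $v^THv\le0$ whenever $v^THe=0$.
\end{lem}
\begin{proof}
Suppose $v^THv>0$. Then $H$ is negative semidefinite on the $H$-orthogonal complement $W$ of $v$. The isotropic vector $e\in W$ is therefore orthogonal to $W$. It is also orthogonal to $v$, so $He=0$, a contradiction.
\end{proof}

\subsection{Orthogonal matroids and Wick inequalities}

We identify a transversal of $E\cup E^*$ with its intersection with $E$. An orthogonal matroid is then a nonempty family $\cB\subseteq2^E$ such that for $B,B'\in\cB$ and $i\in B\sd B'$ there is $j\in(B\sd B')-i$ with $B\sd\{i,j\}\in\cB$. For $T\subseteq E$, put
\[
C(T):=\{i\in E\mid T\sd\{i\}\in\cB\}.
\]

\begin{lem}\label{lem:circuit}
If $C(T)$ and $C(T')$ are nonempty and $T\cap C(T)=T'\cap C(T)$, then $C(T')=C(T)$.
\end{lem}
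\begin{proof}
When $C(T)\ne\emptyset$, the transversal of $T$ contains exactly one circuit, namely its part indexed by $C(T)$; see \cite[\S3.3]{DK1}. By hypothesis, the transversal of $T'$ contains this circuit too. Now apply uniqueness to $T'$.
\end{proof}

\begin{defn}
Let $q>0$. An even weight function $f$ satisfies the \emph{$4$-term Wick inequalities with exponent $q$} if the following holds for all $X\subseteq E$ and all $4$-sets $Q\subseteq E$. Among the four numbers
\[
\bigl(f(X\sd Y)\,f(X\sd(Q\setminus Y))\bigr)^{1/q},
\]
one for each splitting $\{Y,Q\setminus Y\}$ of $Q$ into even sets, none exceeds the sum of the other three.
\end{defn}

These are the $4$-term Wick relations over the triangular hyperfield $\mathbb{T}_q$. For a complex skew-symmetric matrix $\mathbf{A}$, the function $X\mapsto|\det\mathbf{A}_X|=|\mathrm{pf}\,\mathbf{A}_X|^2$ satisfies them with $q=2$.

\begin{defn}
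The \emph{pairing} of $f$ at $a,b$ is the function $X\mapsto f(X)+f(X+a+b)$ on $E\setminus\{a,b\}$.
\end{defn}

A pairing is a twist by $\{a\}$ followed by a gluing. Hence D-closed classes are closed under pairing.

\section{Doubly Lorentzian polynomials under pairing}\label{sec:quartic}

In \S\ref{sec:one} we show that one pairing preserves the Wick inequalities. In \S\ref{sec:two} we show that two pairings do not. In \S\ref{sec:amplify} we amplify this failure and prove the main theorems.

\subsection{One pairing}\label{sec:one}

\begin{prop}\label{prop:one}
Let $f$ be doubly Lorentzian of degree $r$ and positive on all $r$-sets. Then every pairing $g$ of $f$ satisfies the $4$-term Wick inequalities with exponent $2$.
\end{prop}
\begin{proof}
After taking a minor, we may assume that the ground set is $\{a,b\}\cup O$ with $O=\{1,2,3,4\}$. The support of $g$ consists of sets of sizes $r$ and $r-2$, so all four terms vanish unless $r\in\{2,3,4\}$. The case $r=4$ is dual to $r=2$.

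Suppose $r=2$. The possibly nonzero terms are
\[
s_1=\sqrt{f(12)f(34)},\qquad s_2=\sqrt{f(13)f(24)},\qquad s_3=\sqrt{f(14)f(23)}.
\]
The matrix $(f(uv))_{u,v\in O}$ has exactly one positive eigenvalue, so its determinant is nonpositive. This determinant is
\[
-(s_1+s_2+s_3)(-s_1+s_2+s_3)(s_1-s_2+s_3)(s_1+s_2-s_3),
\]
and the triangle inequalities follow.

Suppose $r=3$. Rescale the variables so that $f(abu)=1$ for all $u\in O$. The four terms are then $\sigma_u:=\sqrt{f(O-u)}$. Put $m_{uv}:=f(auv)$. Apply Lemma~\ref{lem:null} to the matrix $H_{\{a\}}$ of $f$ with $e=e_b$, and to the matrix $H_{\{b\}}$ of $f^*$ with $e=e_a$. We obtain
\[
\sum_{u<v}m_{uv}h_uh_v\le0\ \text{ if }\sum_u h_u=0,
\qquad
\sum_{u<v}m_{O\setminus\{u,v\}}k_uk_v\le0\ \text{ if }\sum_u\sigma_u^2k_u=0.
\]
Let
\[
s=\sigma_2+\sigma_3+\sigma_4,\qquad U=\sum_{u\ge2}\sigma_um_{1u},\qquad V=\sum_{2\le u<v}\sigma_u\sigma_vm_{uv}.
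\]
The vector $h=(-s,\sigma_2,\sigma_3,\sigma_4)$ gives $V\le sU$. The vector $k=(-s/\sigma_1^2,1/\sigma_2,1/\sigma_3,1/\sigma_4)$ gives $\sigma_1^2U\le sV$. Since $U>0$, we conclude that $\sigma_1\le s$. The other three inequalities are symmetric.
\end{proof}

\subsection{Two pairings}\label{sec:two}

Let $I=\{a,a',b,b'\}$ and $O=\{1,2,3,4\}$. Given positive numbers $\alpha,\beta,\gamma,\delta$, define for $S\subseteq I$
\[
w(S):=\begin{cases}
\alpha & \text{if } |S|\in\{0,4\},\\
\beta & \text{if } |S|\in\{1,3\},\\
\delta & \text{if } S=\{a,a'\}\text{ or }S=\{b,b'\},\\
\gamma & \text{otherwise.}
\end{cases}
\]
Let $F$ be the quartic on $I\cup O$ given by
\[
F(S\cup X):=w(S)\Big/\binom{4}{|S|}\qquad\text{for } S\subseteq I,\ X\subseteq O,\ |S|+|X|=4.
\]

\begin{prop}\label{prop:quartic}
The quartic $F$ is doubly Lorentzian provided that
\begin{equation}\label{eq:cond}
\delta\le\gamma,\qquad \alpha\gamma\le\beta^2,\qquad 3\beta^2\le\delta(4\gamma-\delta).
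\end{equation}
\end{prop}
\begin{proof}
Since $w(I\setminus S)=w(S)$, we have $F^*=F$. The support of $F$ is the uniform matroid $U_{4,8}$. By \ref{L1}, it remains to examine $H_S$ for each $2$-set $S$. In each case we choose an invariant subspace of $H_S$ such that all eigenvalues on its orthogonal complement are negative, and we compute the form on that subspace. Write $\one_Y$ for the indicator vector of a set $Y$.

\emph{Case 1: $S\subseteq I$.} On the vectors $\one_{I\setminus S},\one_O$ the form is
\[
2\begin{pmatrix}\alpha&\beta\\ \beta&w(S)\end{pmatrix}.
\]
Its determinant is nonpositive because $\alpha w(S)\le\alpha\gamma\le\beta^2$. The other eigenvalues are $-\alpha$ and $-w(S)/6$.

\emph{Case 2: $S\subseteq O$.} On the vectors $\one_I,\one_{O\setminus S}$ the form is
\[
2\begin{pmatrix}(\delta+2\gamma)/3&\beta\\ \beta&\alpha\end{pmatrix}.
\]
Its determinant is nonpositive for the same reason. The other eigenvalues are $-\delta/6$, $(\delta-2\gamma)/6$, and $-\alpha$.

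\emph{Case 3: $S$ meets both $I$ and $O$.} By symmetry, $S=\{b',4\}$. On the vectors $\one_{\{a,a'\}},\one_{\{b\}},\one_{\{1,2,3\}}$ the form is
\[
\frac12\begin{pmatrix}\beta&\beta&2\gamma\\ \beta&0&\delta\\ 2\gamma&\delta&3\beta\end{pmatrix}.
\]
The leading $2\times2$ block has one positive and one negative eigenvalue. The determinant is $\beta(4\gamma\delta-\delta^2-3\beta^2)/8\ge0$, so there is no second positive eigenvalue. The other eigenvalues equal $-\beta/4$.
\end{proof}

Let $g$ be obtained from $F$ by pairing at $a,a'$ and at $b,b'$. Then
\begin{equation}\label{eq:g}
g(\emptyset)=g(O)=\alpha,\qquad g(X)=\delta/3\ \text{ for every $2$-set }X\subseteq O,
\end{equation}
and $g$ vanishes on odd sets. So $g$ violates a Wick inequality with exponent $2$ exactly when $\alpha>\delta$. This is compatible with \eqref{eq:cond}.

\begin{ex}\label{ex:integer}
Take $(\alpha,\beta,\gamma,\delta)=(7,16,36,6)$. Then \eqref{eq:cond} reads $6\le36$, $252\le256$, and $768\le828$. The coefficients of $F$ are $7$, $4$, $6$, and $1$. The four Wick terms of $g$ are $7,2,2,2$.
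\end{ex}

\begin{ex}\label{ex:near}
For $0<\varepsilon\le1/12$, take $\alpha=1+\varepsilon$, $\gamma=1+4\varepsilon$, $\delta=1$, and $\beta=\sqrt{\alpha\gamma}$. Then \eqref{eq:cond} holds and $\alpha>\delta$. As $\varepsilon\to0$, the quartic tends to the polarization of $(x+y)^4$, which is stable by the Grace--Walsh--Szeg\H{o} theorem.
\end{ex}

\begin{rmk}\label{rmk:rkt}
Suppose the coefficients of $F$ were the intersection numbers of nef classes $\omega_i$ of square zero on a projective fourfold. Put $A=\omega_a\omega_{a'}$, $B=\omega_b\omega_{b'}$, and $L=\omega_1+\dots+\omega_4$. The reverse Khovanskii--Teissier inequality $6(AL^2)(BL^2)\ge(AB)(L^4)$ of \cite{LX} would then say that $\delta\ge\alpha$.
\end{rmk}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:hard}}\label{sec:amplify}

For even $k\ge2$, let $\EQ_k:=1+z_1z_2\cdots z_k$. We write $[A,B,C,D]$ for the weight function on $O$ that vanishes on odd sets and takes the value $A$ on $\emptyset$ and $1234$, the value $B$ on $12$ and $34$, the value $C$ on $13$ and $24$, and the value $D$ on $14$ and $23$.

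\begin{lem}\label{lem:eq4}
If $A>3B>0$, then every D-closed class $\cC$ containing $[A,B,B,B]$ contains $\EQ_4$.
\end{lem}
\begin{proof}
The class contains the positive constants, as they are gluings of linear forms. Hence it is closed under scaling.

View a function on $O$ as a $4\times4$ matrix, with rows indexed by the subsets of $\{1,2\}$ and columns by the subsets of $\{3,4\}$. A matrix product is a product of functions followed by two pairings, so $\cC$ is closed under matrix powers. The matrix of $[A,B,C,D]$ has the two diagonal blocks
\[
\begin{pmatrix}A&B\\B&A\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}C&D\\D&C\end{pmatrix}.
\]
Thus the $k$-th power of $[A,B,B,B]$ is $[A_k,B_k,C_k,C_k]$, where
\[
A_k\pm B_k=(A\pm B)^k,\qquad C_k=\tfrac12(2B)^k.
\]
Exchanging the labels $2$ and $3$ shows that $[A_k,C_k,B_k,C_k]\in\cC$.

Since $A-B>2B$, we can choose $\theta$ with
\[
\frac{A+B}{A-B}<\theta<\frac{A+B}{2B}.
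\]
Let $N=\lceil\theta^k\rceil$. As $k\to\infty$, we have $A_k\sim(A+B)^k/2$, and so
\[
N\,\frac{C_k}{A_k}\to0,\qquad N\,\frac{A_k-B_k-C_k}{A_k}\to\infty.
\]
Consider the $N$-th power of $A_k^{-1}[A_k,C_k,B_k,C_k]$. The eigenvalues of its first block are $(1\pm C_k/A_k)^N$, which tend to $1$. Those of its second block are $((B_k\pm C_k)/A_k)^N$, which tend to $0$. Hence these powers converge to $[1,0,0,0]=\EQ_4$.
\end{proof}

\begin{lem}\label{lem:all}
A D-closed class $\cC$ containing $\EQ_4$ contains every even weight function.
\end{lem}
\begin{proof}
The function $\EQ_2$ is a twist of $z_1+z_2$, and $\EQ_{k+2}$ is a pairing of the product of $\EQ_k$ and $\EQ_4$. So $\cC$ contains $\EQ_k$ for all even $k$.

Let $f$ be a nonzero even weight function on $E\ne\emptyset$; the remaining cases are trivial. After a twist, every set in its support $\mathcal S$ has odd size. Form the product of the following members of $\cC$:
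\begin{itemize}
\item the linear form $\sum_{S\in\mathcal S}f(S)\,y_S$;
\item for each $S\in\mathcal S$, the function $1+y'_S\prod_{i\in S}x_{S,i}$, which is a copy of $\EQ_{|S|+1}$;
\item for each $i\in E$, the function $1+z_i\sum_{S\ni i}x'_{S,i}$, which is a twist of a linear form.
\end{itemize}
Pair each primed variable with the corresponding unprimed one. A surviving monomial selects exactly one $y_S$. It then contains $x_{S,i}$ for all $i\in S$ and no other unprimed $x$-variable. Its contribution is $f(S)z^S$, so the result is $f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $F$ from Example~\ref{ex:integer} or Example~\ref{ex:near}. It is doubly Lorentzian by Proposition~\ref{prop:quartic}. By \eqref{eq:g}, a D-closed class containing $F$ contains $[\alpha,\delta/3,\delta/3,\delta/3]$, where $\alpha>\delta$. Now apply Lemmas~\ref{lem:eq4} and~\ref{lem:all}.
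\end{proof}

The \emph{eight-vertex partition function} of a $4$-regular graph is a sum over the orientations in which every in-degree is even. The half-edges at each vertex are labeled $1,2,3,4$. A source or sink has weight $A$. Any other vertex has weight $B$, $C$, or $D$, according to how its incoming and outgoing half-edges split the labels. The weight of an orientation is the product of its vertex weights. Cai, Liu, Lu, and Yu \cite{CLLY} proved that if the four weights are positive and $A>B+C+D$, then this sum has no fully polynomial randomized approximation scheme unless $\mathrm{RP}=\mathrm{NP}$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:hard}]
Given a $4$-regular graph, take a copy of the quartic of Example~\ref{ex:integer} for each vertex, and identify its set $O$ with the half-edges at that vertex. Take a copy of $z_1+z_2$ for each edge. Form the pairs $\{a,a'\}$ and $\{b,b'\}$ inside each quartic, and pair the two variables of each edge with its two half-edges.

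A union of pairs of nonzero weight contains exactly one half-edge of each edge, so it determines an orientation. By \eqref{eq:g}, summing over the internal pairs gives the vertex weight $[7,2,2,2]$. Therefore the parity sum is the eight-vertex partition function with $A=7$ and $B=C=D=2$.
\end{proof}

\section{Log-concavity for orthogonal matroids}\label{sec:lc}

In both cases of Theorem~\ref{thm:logconcave}, we find $\lambda>0$ such that
\begin{equation}\label{eq:linear}
\lambda\, b_{m-2}+\lambda^{-1}b_{m+2}\le2b_m.
\end{equation}
Log-concavity then follows from the AM--GM inequality.

\subsection{Width two}

An orthogonal matroid of width two comes from a matroid by one pairing. This is the range in which the Lorentzian property still suffices.

\begin{prop}\label{prop:width}
Let $N$ be a matroid on $E\cup\{a,b\}$, let $g$ be the pairing at $a,b$ of the indicator function of its bases, and let $R\subseteq E$. Then the numbers $b_m:=\sum_{|X\sd R|=m}g(X)$ satisfy $b_m^2\ge b_{m-2}b_{m+2}$.
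\end{prop}
\begin{proof}
Let $r$ be the rank of $N$. By \ref{L3} and a limit $t\to0$, we may replace the indicator function by a doubly Lorentzian function $f$ that is positive on all $r$-sets. We may also assume that $b_{m-2}b_{m+2}>0$.

For $J\subseteq\{a,b\}$, let $f_J(i,j)$ be the sum of $f(X\cup J)$ over the sets $X\subseteq E$ with $|X\cap R|=i$ and $|X\setminus R|=j$. Let $p,q$ be the integers with $p+q=r$ and $|R|-p+q=m$. Put
\[
\begin{array}{lll}
\alpha_-=f_\emptyset(p+1,q-1), & \alpha_0=f_\emptyset(p,q), & \alpha_+=f_\emptyset(p-1,q+1),\\[2pt]
\gamma_-=f_{ab}(p,q-2), & \gamma_0=f_{ab}(p-1,q-1), & \gamma_+=f_{ab}(p-2,q),\\[2pt]
\beta_-=f_a(p,q-1), & & \beta_+=f_a(p-1,q).
\end{array}
\]
Then $b_m=\alpha_0+\gamma_0$ and $b_{m\pm2}=\alpha_\pm+\gamma_\pm$. From $b_{m\pm2}>0$ we get $1\le p\le|R|$ and $1\le q\le|E\setminus R|$. Hence $\beta_\pm>0$.

In $f$, substitute $x$ for the variables in $R$ and $y$ for those in $E\setminus R$, and set $z_b=0$. Then apply $\partial_x^{p-1}\partial_y^{q-1}/(p!\,q!)$. By \ref{L2}, the Hessian in $x,y,z_a$,
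\[
H=\begin{pmatrix}
\frac{p+1}{q}\alpha_- & \alpha_0 & \beta_-/q\\[2pt]
\alpha_0 & \frac{q+1}{p}\alpha_+ & \beta_+/p\\[2pt]
\beta_-/q & \beta_+/p & 0
\end{pmatrix},
\]
has at most one positive eigenvalue. Lemma~\ref{lem:null}, with $e=(0,0,1)$ and $v=(q\beta_+,-p\beta_-,0)$, gives
\[
(p+1)q\,\alpha_-\beta_+^2+(q+1)p\,\alpha_+\beta_-^2\le2pq\,\alpha_0\beta_-\beta_+.
\]
In particular,
\begin{equation}\label{eq:upper}
\alpha_-\beta_+^2+\alpha_+\beta_-^2\le2\alpha_0\beta_-\beta_+.
\end{equation}

Now repeat the argument for $f^*$. Exchange the roles of $a$ and $b$, and replace $p$ and $q$ by $|R|-p+1$ and $|E\setminus R|-q+1$, which are positive. Taking complements turns $(\alpha_-,\alpha_0,\alpha_+,\beta_-,\beta_+)$ into $(\gamma_+,\gamma_0,\gamma_-,\beta_+,\beta_-)$. Thus
\begin{equation}\label{eq:lower}
\gamma_-\beta_+^2+\gamma_+\beta_-^2\le2\gamma_0\beta_-\beta_+.
\end{equation}
The same $\beta_\pm$ occur in \eqref{eq:upper} and \eqref{eq:lower}. Their sum is \eqref{eq:linear} with $\lambda=\beta_+/\beta_-$.
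\end{proof}

\subsection{Dominating orthogonal matroids}

Here we need the hypothesis only at the two sizes next to $m$.

\begin{prop}\label{prop:dom}
Let $M$ be an orthogonal matroid on $n$ elements and let $2\le m\le n-2$. Suppose that $C(T)\neq\emptyset$ for every set $T$ of size $m-1$ or $m+1$. Then
\[
\Bigl(\frac{n-m}{m}\Bigr)^2b_{m-2}+\Bigl(\frac{m}{n-m}\Bigr)^2b_{m+2}\le2b_m.
\]
\end{prop}
\begin{proof}
Put $c=n-m$. Group the sets $T$ of sizes $m\pm1$ according to the pair $(C(T),T\cap C(T))$. By Lemma~\ref{lem:circuit}, a group consists of \emph{all} sets of these sizes that agree with $T$ on $C(T)$. For a given group, let
\[
d=|C(T)\cap T|,\qquad u=|C(T)\setminus T|,\qquad p=m-d,\qquad q=c-u.
\]
The group has $x=\binom{p+q}{p-1}$ sets of size $m-1$ and $y=\binom{p+q}{p+1}$ sets of size $m+1$. Each of these sets is adjacent to $u$ larger bases and $d$ smaller bases. Counting adjacent pairs and summing over the groups, we get
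\[
\sum xu=m\,b_m,\quad \sum xd=(c+2)\,b_{m-2},\quad \sum yd=c\,b_m,\quad \sum yu=(m+2)\,b_{m+2}.
\]
Normalize by setting $\tilde x=xc/m$, $\tilde y=ym/c$, $s=u/c$, and $t=d/m$. Then
\[
\sum\tilde xs=\sum\tilde yt=b_m,\qquad
\frac{c}{c+2}\sum\tilde xt=\frac{c^2}{m^2}\,b_{m-2},\qquad
\frac{m}{m+2}\sum\tilde ys=\frac{m^2}{c^2}\,b_{m+2}.
\]
It therefore suffices to show that each group satisfies
\[
\frac{c}{c+2}\,\tilde xt+\frac{m}{m+2}\,\tilde ys\le\tilde xs+\tilde yt,
\]
or equivalently
\begin{equation}\label{eq:group}
(t-s)(\tilde x-\tilde y)\le\frac{2\tilde xt}{c+2}+\frac{2\tilde ys}{m+2}.
\end{equation}

This is clear unless the two factors on the left have the same sign. Complementation exchanges $m,x,s$ with $c,y,t$, so we may assume that $t>s$ and $\tilde x>\tilde y$. Then $d\ge1$, and $x>0$ forces $p\ge1$.

Put $\tau=p/m=1-t$, $\sigma=q/c=1-s$, and $\eta=t-s=\sigma-\tau>0$. Since $\sigma>\tau>0$, we have $q\ge1$ and $y>0$. From $x/y=p(p+1)/(q(q+1))$ we get
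\[
0<\frac{\tilde x-\tilde y}{\tilde y}
=\frac{\tau(\tau+1/m)}{\sigma(\sigma+1/c)}-1
<\frac{\tau^2+\tau/m-\sigma^2}{\sigma^2}
<\frac{\tau(1/m-2\eta)}{\sigma^2}.
\]
Hence $\eta<1/(2m)\le t/2$, so $s>t/2$. As $\eta(1/m-2\eta)\le1/(8m^2)$ and $\sigma>\tau$, the left side of \eqref{eq:group} is less than $\tilde y/(8m^2\tau)$. The right side is more than $\tilde yt/(m+2)$. Finally, $d$ and $p$ are positive integers with sum $m\ge2$, so
\[
8m^2t\tau=8dp\ge8(m-1)\ge m+2.
\]
This proves \eqref{eq:group}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logconcave}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:logconcave}]
Let $M$ be the twist by $R$ of an orthogonal matroid $M'$ of width at most two. If the width is zero, let $N$ be $M'$ with two loops $a,b$ added.

Otherwise, the largest and the smallest bases of $M'$ form matroids $M_+$ and $M_-$ whose ranks differ by two, and $M_-$ is a quotient of $M_+$ \cite{Bouchet,BCN}. By \cite[\S7.3]{Oxley}, there is a matroid $N$ on $E\cup\{a,b\}$ in which $\{a,b\}$ is independent and coindependent, with $N\setminus\{a,b\}=M_+$ and $N/\{a,b\}=M_-$.

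In either case, pairing the bases of $N$ at $a,b$ gives the indicator function of the bases of $M'$. So Proposition~\ref{prop:width} applies.

Now let $M$ be dominating, and assume that $b_{m-2}b_{m+2}>0$. Then $2\le m\le n-2$, and every set of size $m\pm1$ has odd distance from each basis. Such a set is therefore adjacent to a basis, and Proposition~\ref{prop:dom} gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:ribbon}]
Adding a new element $\hat e$ to each quasi-tree of odd size gives an orthogonal matroid $\widehat M$, the \emph{lift} of the $\Delta$-matroid of $G$ \cite{DK2}. Its bases of size $2i$ correspond to the quasi-trees of size $2i-1$ or $2i$.

Partial duality twists the $\Delta$-matroid of quasi-trees, whose width is the Euler genus \cite{CMNR}. So after a twist, all quasi-trees have sizes in $\{r,r+1,r+2,r+3\}$ for some $r$. Apply the same twist to $\widehat M$. Twisting also by $\hat e$ if necessary, we arrange that $\hat e$ is added exactly to the sets of sizes $r$ and $r+2$. The result has width at most two, and Theorem~\ref{thm:logconcave} applies.
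\end{proof}

\section{Miscellaneous}\label{sec:misc}

\subsection{Local conditions}\label{sec:local}

A polynomial is \emph{Hurwitz stable} if it has no zero at which all variables have positive real part. Call a weight function \emph{$r$-locally stable} if, on each Hamming ball of radius $r$, it agrees with some Hurwitz stable even weight function.

In type~A, this local information is enough. The lowest-degree part of a Hurwitz stable polynomial is stable, and twisting preserves Hurwitz stability \cite{COSW}. So by \ref{L1}, a homogeneous $2$-locally stable function supported on a matroid is doubly Lorentzian. In type~D, no fixed radius is enough.

\begin{prop}\label{prop:local}
Fix $r$, and let $n=|E|$ be a sufficiently large multiple of four. Define
\[
f(X)=\exp\bigl(4(|X|-n/2)^2/n\bigr)
\]
for even $|X|$, and $f(X)=0$ otherwise. Then $f$ is $r$-locally stable and its support is an orthogonal matroid, but its total weights by size are not unimodal.
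\end{prop}
\begin{proof}
The sets $\emptyset$ and $E$ have weight $e^n$, while the sets of size $n/2$ have total weight less than $2^n$. The even sets form an orthogonal matroid. It remains to prove local stability.

Fix a center $X_0$. For $Y=X\sd X_0$, put $j=|Y\setminus X_0|$ and $k=|Y\cap X_0|$. For even $|X|$, we have
\[
f(X)=\kappa\mu^{j-k}\bigl(1+\eta(j,k)\bigr),\qquad \eta(j,k)=e^{4(j-k)^2/n}-1,
\]
with constants $\kappa,\mu>0$. Fix distinct numbers $s_0,\dots,s_r\in(0,1)$. Since Vandermonde matrices are invertible, we can write
\[
\eta(j,k)=\sum_{l,l'=0}^r c_{ll'}s_l^js_{l'}^k\qquad(0\le j,k\le r).
\]
For large $n$, we have $\sum|c_{ll'}|<1$.

The function $Y\mapsto s_l^js_{l'}^k$ is a product over $i\in Y$ of numbers in $(0,1)$. Hence it is a convex combination of the characters $Y\mapsto(-1)^{|S\cap Y|}$. So $1+\eta$ agrees, for $|Y|\le r$, with a positive function
\[
h(Y)=1+\sum_{S\subseteq E}c_S(-1)^{|S\cap Y|},\qquad \sum_S|c_S|<1.
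\]

Let $\epsilon=(-1)^{|X_0|}$, and restrict $h$ to the sets with $(-1)^{|Y|}=\epsilon$. We show that this restriction is Hurwitz stable, following \cite{SF}. Put $\zeta_i=(1-z_i)/(1+z_i)$, so that $|\zeta_i|<1$ when $\operatorname{Re}z_i>0$. The polynomial is $\frac12P\prod_i(1+z_i)$, where
\[
P=1+\epsilon\zeta^E+\sum_Sc_S\bigl(\zeta^S+\epsilon\zeta^{E\setminus S}\bigr).
\]
For $c_S\ne0$, put $p_S=\operatorname{sgn}(c_S)\zeta^S$ and $q_S=\operatorname{sgn}(c_S)\epsilon\zeta^{E\setminus S}$. Then $p_Sq_S=\epsilon\zeta^E$, and
\[
\frac{P}{1-\epsilon\zeta^E}
=\Bigl(1-\sum_S|c_S|\Bigr)\frac{1+\epsilon\zeta^E}{1-\epsilon\zeta^E}
+\sum_{c_S\ne0}|c_S|\,\frac{(1+p_S)(1+q_S)}{1-p_Sq_S}.
\]
The first term has positive real part. Each fraction in the last sum is either zero or the reciprocal of
\[
\frac12\Bigl(\frac{1-p_S}{1+p_S}+\frac{1-q_S}{1+q_S}\Bigr),
\]
so it has nonnegative real part. Thus $P\ne0$.

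Rescaling the variables by $\mu^{\pm1}$, multiplying by $\kappa$, and twisting by $X_0$ gives the required stable function.
\end{proof}

\subsection{What remains open}\label{sec:open}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:local}, neither the doubly Lorentzian property nor local stability implies the expected inequalities in type~D. Both counterexamples use weights other than $0$ and $1$. The proof of Proposition~\ref{prop:dom}, in contrast, uses the fundamental circuits themselves.

\begin{que}
Does every function obtained from the indicator functions of orthogonal matroids by products and gluings satisfy the $4$-term Wick inequalities with exponent $2$?
\end{que}

By Proposition~\ref{prop:one} and \ref{L3}, the answer is yes for a matroid with one pairing. We do not know the answer for a matroid with two pairings.

\begin{thebibliography}{99}\small

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, \emph{Proc. Amer. Math. Soc.} 152 (2024), 1969--1981.

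\bibitem{BHKL} M. Baker, J. Huh, M. Kummer, and O. Lorscheid, Lorentzian polynomials and matroids over triangular hyperfields, Part 1 (preprint, 2025) and Part 2, arXiv:2607.15375.

\bibitem{BCN} J. Bonin, C. Chun, and S. Noble, Delta-matroids as subsystems of sequences of Higgs lifts, arXiv:1807.01375.

\bibitem{Bouchet} A. Bouchet, Maps and $\Delta$-matroids, \emph{Discrete Math.} 78 (1989), 59--71.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.

\bibitem{CLLY} J.-Y. Cai, T. Liu, P. Lu, and J. Yu, Approximability of the eight-vertex model, \emph{35th Computational Complexity Conference}, 2020.

\bibitem{CL} X. Chen and K. Liu, An FPRAS for counting common bases of two matroids, arXiv:2610.06724.

\bibitem{COSW} Y.-B. Choe, J. Oxley, A. Sokal, and D. Wagner, Homogeneous multivariate polynomials with the half-plane property, \emph{Adv. in Appl. Math.} 32 (2004), 88--187.

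\bibitem{CMNR} C. Chun, I. Moffatt, S. Noble, and R. Rueckriemen, Matroids, delta-matroids and embedded graphs, arXiv:1403.0920.

\bibitem{DK1} C. Ding and D. Kim, Grassmann--Pl\"ucker functions for orthogonal matroids, arXiv:2601.19830.

\bibitem{DK2} C. Ding and D. Kim, Pseudo-orientable ribbon graphs: Matrix--Quasi-tree Theorem and log-concavity, arXiv:2603.05702.

\bibitem{FMN} D. Funk, D. Mayhew, and S. Noble, How many delta-matroids are there?, \emph{European J. Combin.} 69 (2018), 149--158.

\bibitem{Huh} J. Huh, Combinatorics and Hodge theory, \emph{Proceedings of the International Congress of Mathematicians}, 2022.

\bibitem{JK} T. Jin and D. Kim, Orthogonal matroids over tracts, arXiv:2303.05353.

\bibitem{LX} B. Lehmann and J. Xiao, Correspondences between convex geometry and complex geometry, \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

\bibitem{OAI1} OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint, 2026.

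\bibitem{OAI2} OpenAI, Approximate counting of common bases of two matroids, preprint, 2026.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{RSW} J. Ross, H. S\"uss, and T. Wannerer, Dually Lorentzian polynomials, \emph{Monatsh. Math.} (2025).

\bibitem{Stanley} R. Stanley, Two combinatorial applications of the Aleksandrov--Fenchel inequalities, \emph{J. Combin. Theory Ser. A} 31 (1981), 56--65.

\bibitem{SF} M. Suzuki and M. Fisher, Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models, \emph{J. Math. Phys.} 12 (1971), 235--246.

\end{thebibliography}

\end{document}
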